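\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ide}{id}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A commutator test for deformations of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui deformed a crossed product $S(V)\#_f G$ by means of a $q$-exponential in two skew derivations, and built a new bimodule resolution in order to show that the infinitesimal is not a coboundary. We obtain their result from a single commutator. The argument takes a few lines, uses no homological algebra, and works for every field and every group. The original proof makes two tacit assumptions, without which the statement is false. We show that our test covers all the cases in which the statement is true: every deformation in the family that it does not detect is trivial.
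\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{W} Witherspoon applied a universal deformation formula, in the sense of Giaquinto and Zhang~\cite{G-Z}, to a crossed product $A=S(V)\#_f G$ of a polynomial algebra with a group. For finite groups over $\mathbb{C}$ she proved that the resulting deformations are non trivial, by locating their infinitesimals in the Hochschild cohomology of $A$. Guccione, Guccione and Valqui~\cite{G-G-V} enlarged the family, allowing braided actions and non central group elements. Their main result asserts that the infinitesimal $\Phi$ is not a coboundary, for any field and any group. To prove it they construct a bimodule resolution of $A$, compute its differentials and a comparison map to the bar resolution, and transport $\Phi$ to the resulting double complex. Later work also goes through Hochschild cohomology: Shakalli~\cite{S} treats quantum symmetric algebras in characteristic zero, and Lawson and Shepler~\cite{L-S} describe the graded first order deformations for finite cyclic groups with a twisted product resolution.

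In this paper we dispense with resolutions. Two variables $x_1$ and $x_2$, which commute in $A$, acquire a commutator $tu$ in the deformation. If $\Phi$ is a coboundary, then $u\in[x_1,A]+[x_2,A]$, and a look at one coefficient of $u$ rules this out. That is the whole proof.

The statement needs a correction. The last step of the proof in~\cite[Subsection~4.4]{G-G-V} treats $x_1$ and $x_2$ as eigenvectors of certain group elements, and takes a sum of nonzero terms, which is our $u$, to be nonzero. Neither fact follows from the stated hypotheses, and if either one is dropped the deformation can be trivial. We prove the theorem under these two assumptions, the first of which we need only for $q=1$. More generally, we prove it under a condition on the coefficients of $u$ that turns out to be necessary as well. So the short argument reaches every instance of the original statement that is true.

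The ingredients are not new. Antisymmetrizing a Hochschild cochain is classical (see~\cite{H-K-R}, and~\cite[Theorem~3.1]{P-V} for $2$-cocycles on polynomial algebras). The quotients $S(V)/I_g$ by the ideals used below appear in the computations of~\cite{F}, \cite{G-K} and~\cite{W}. Up to sign, our equation~\eqref{eq: commutator} is one of those that~\cite{G-G-V} extracts from the double complex before comparing coefficients, and it has a counterpart in~\cite{L-S}. What we add is that this equation comes straight from the definition of a coboundary, and that it alone decides the question.

\smallskip

There are three sections. The first one fixes the setting. The second contains the proof of the main result, followed by two counterexamples to the uncorrected statement. In the third we prove the converse, which is not used in the second. All references to~\cite{G-G-V} are to the arXiv version.

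\section{Preliminaries}

Throughout, $k$ is a field, $q\in k^{\times}$, and $G$ is a group acting linearly on a finite dimensional $k$-vector space $V$. Given a normal cocycle $f\colon G\times G\to k^{\times}$, the crossed product $A=S(V)\#_f G$ is $\bigoplus_{g\in G}S(V)w_g$, with
$$
w_1=1,\qquad w_gQ={}^g\!Q\,w_g\qquad\text{and}\qquad w_gw_h=f(g,h)w_{gh}.
$$
We write $[a,b]=ab-ba$. For $g\in G$, we let $I_g$ denote the ideal of $S(V)$ generated by the elements $v-{}^g v$, with $v\in V$.

\subsection{Formal deformations}
A formal deformation of $A$ is an associative product $a*b=ab+t\,\Phi(a\ot b)+\cdots$ on the $k[[t]]$-module $A[[t]]$, and $\Phi$ is its \emph{infinitesimal}~\cite{G}. The deformation is \emph{trivial} if there is a $k[[t]]$-algebra isomorphism $\ide+t\varphi+\cdots$ from it to $A[[t]]$ with the usual product. In this case, comparing the coefficients of $t$ gives
\begin{equation}\label{eq: coboundary}
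\Phi(a\ot b)=a\varphi(b)-\varphi(ab)+\varphi(a)b\qquad\text{for all $a,b\in A$.}
\end{equation}
One says that $\Phi$ is a \emph{coboundary} if~\eqref{eq: coboundary} holds for some linear map $\varphi\colon A\to A$.

\subsection{The deformations of the crossed product}
The braided $H_q$-module algebra structures of~\cite{G-G-V} are given by algebra automorphisms $\alpha,\varsigma$ and linear endomorphisms $\delta_1,\delta_2$ of $A$ such that
\begin{equation}\label{eq: Leibniz}
\delta_1(ab)=\delta_1(a)\varsigma(b)+\alpha(a)\delta_1(b),\qquad
\delta_2(ab)=\delta_2(a)b+\varsigma\bigl(\alpha^{-1}(a)\bigr)\delta_2(b).
\end{equation}
One also requires that $\alpha$ commute with the other three maps, that $\delta_1\delta_2=\delta_2\delta_1$ and $\delta_i\varsigma=q\varsigma\delta_i$, and that $\delta_i^l=0$ if $q$ is a root of unity of order $l\ge2$. The associated deformation $A_F$ has product
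$$
a*b=\sum_{j\ge 0}\frac{t^j}{(j)!_q}\,\delta_1^j\bigl(\alpha^{-j}(a)\bigr)\delta_2^j(b),
$$
where $(j)!_q=\prod_{m=1}^j(1+q+\cdots+q^{m-1})$, and the sum stops at $j=l-1$ in the root of unity case. Its infinitesimal is
$$
\Phi(a\ot b)=\delta_1\bigl(\alpha^{-1}(a)\bigr)\delta_2(b).
$$
When $q=1$ and $k$ has positive characteristic some denominators vanish. In that case we read $A_F$, and all power series, modulo $t^2$.

From now on we assume that:
\begin{enumerate}
\item[(H1)] $V_1\ne V_2$ are hyperplanes of $V$, stable under $G$ and $\alpha$, and $\alpha(w_g)\in kw_g$ for all $g\in G$. We set $W:=V_1\cap V_2$ and fix $x_1\in V_2\setminus V_1$ and $x_2\in V_1\setminus V_2$.

\smallskip

\item[(H2)] $\delta_i$ vanishes on $V_i$ and on every $w_g$, and
$$
u_i:=\delta_i(x_i)=\sum_{g\in C_i}P^{(i)}_gw_g,
$$
where $C_i\subseteq G$ is finite and nonempty and $P^{(i)}_g\in S(W)\setminus\{0\}$.

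\smallskip

\item[(H3)] Each element of $\Upsilon:=C_1C_2$ fixes $W$ pointwise, and acts on $V/V_1$ and $V/V_2$ by the scalars $q$ and $q^{-1}$, respectively.
\end{enumerate}
These conditions are among the hypotheses of the main result of~\cite{G-G-V}. They are contained in items~a), b), d) and~(1) of Corollary~3.21 there, with $C_i=\{g_{i1},\dots,g_{in_i}\}$, together with the requirement $P^{(i)}_g\in S(W)$ made in its Section~4. The remaining hypotheses will not be needed.

Let $\nu\in k^{\times}$ be the scalar by which $\alpha$ acts on $V/V_1$, and write
$$
u:=\Phi(x_1\ot x_2)=\nu^{-1}u_1u_2=\sum_{g\in G}R_gw_g.
$$
By~(H2), each $R_g$ lies in $S(W)$, and $R_g=0$ for $g\notin\Upsilon$.

\section{Non triviality of the deformations}

\subsection{Proof of the main result}

\begin{theorem}\label{main}
The following assertions hold:
\begin{enumerate}
\item If $R_g\notin I_g$ for some $g\in G$, then $\Phi$ is not a coboundary, and so $A_F$ is non trivial.

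\smallskip

\item Suppose that $q\ne1$, or that $x_1$ and $x_2$ are eigenvectors of every element of $\Upsilon$. Then $R_g\notin I_g$ whenever $R_g\neq 0$. Hence item~(1) applies as soon as $u_1u_2\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\enspace Suppose that~\eqref{eq: coboundary} holds, and evaluate it on $x_1\ot x_2-x_2\ot x_1$. The terms $\varphi(x_1x_2)$ and $\varphi(x_2x_1)$ cancel, and $\Phi(x_2\ot x_1)=0$ because $\delta_2(x_1)=0$. What remains is
\begin{equation}\label{eq: commutator}
u=[x_1,\varphi(x_2)]-[x_2,\varphi(x_1)].
\end{equation}
But $[v,Qw_g]=(v-{}^g v)Qw_g\in I_gw_g$ for all $v\in V$ and $Q\in S(V)$. Thus $R_g\in I_g$ for every $g$.

\smallskip

\noindent (2)\enspace It suffices to see that $I_g\cap S(W)=0$ for $g\in\Upsilon$. By~(H3), the ideal $I_g$ is generated by
$$
y_1:=x_1-{}^g x_1\in(1-q)x_1+W\quad\text{and}\quad y_2:=x_2-{}^g x_2\in(1-q^{-1})x_2+W.
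$$
If $q\ne1$, then $S(V)$ is a polynomial ring in $y_1,y_2$ over $S(W)$. If $q=1$ and $x_1,x_2$ are eigenvectors of $g$, then $y_1=y_2=0$. In both cases $I_g\cap S(W)=0$.
\end{proof}

\begin{remark}
If $C_1$ or $C_2$ has a single element, then $u_1u_2\ne0$. Indeed, the products $g_1g_2$, with $g_i\in C_i$, are then pairwise distinct, and $S(V)$ is a domain. So item~(2) covers the deformations of~\cite[Section~4]{W} with nonzero polynomial~$s$, whether or not $G$ is finite.
\end{remark}

\subsection{Two examples}
We now show that neither assumption in item~(2) can be omitted. In both examples $k=\mathbb{C}$, $q=1$, $f=1$ and $\alpha=\varsigma=\ide$, so that $\delta_1$ and $\delta_2$ are just commuting derivations. Moreover $G$ is abelian and acts trivially on $W$ and on $V/W$, and $C_i$ acts trivially on $V_i$. Thus all the characters that occur in~\cite[Corollary~3.21]{G-G-V} are trivial, the polynomials $P^{(i)}_g\in S(W)$ are $G$-invariant, and $\delta_1(u_2)=\delta_2(u_1)=0$. All the stated hypotheses of the main result of~\cite{G-G-V} are therefore satisfied.

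\begin{example}
Let $G=\{1,g\}$ act trivially on $V=kx_1\oplus kx_2$, let $V_1=kx_2$ and $V_2=kx_1$, and take
$$
\delta_1=(1+w_g)\frac{\partial}{\partial x_1}\qquad\text{and}\qquad\delta_2=(1-w_g)\frac{\partial}{\partial x_2}.
$$
Here $C_1=C_2=G$, and $x_1,x_2$ are eigenvectors. Since $A$ is commutative and $(1+w_g)(1-w_g)=0$, we have $a*b=ab$ for all $a,b\in A$.
\end{example}

\begin{example}
Let $G=\langle g\rangle$ be infinite cyclic, acting on $V=\langle x_1,x_2,z\rangle$ by
$$
{}^g x_1=x_1+z,\qquad{}^g x_2=x_2\qquad\text{and}\qquad{}^g z=z.
$$
Let $V_1=\langle x_2,z\rangle$ and $V_2=\langle x_1,z\rangle$, and take $\delta_1=[w_g,-]$ and $\delta_2=\partial/\partial x_2$. Then $u_1=zw_g$ and $u_2=1$, so $u_1u_2\ne0$. We have $A=A'[x_2]$, where $A'=k[x_1,z]\#G$. The product of $A'$ is not deformed, and
$$
a*(x_2+tw_g)=ax_2+t[w_g,a]+taw_g=(x_2+tw_g)*a\qquad\text{for all $a\in A'$.}
$$
So the identity of $A'$ extends to an algebra map $A\to A_F$ that sends $x_2$ to $x_2+tw_g$. This map is the identity modulo $t$, and hence $A_F$ is trivial.
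\end{example}

\section{The trivial deformations}

The aim of this section is to show that Theorem~\ref{main}(1) misses nothing.

\begin{theorem}\label{converse}
If $R_g\in I_g$ for all $g\in G$, then $A_F$ is trivial.
\end{theorem}

We begin with a reduction and two lemmas. The subalgebra $B:=S(W)\#_f G$ is $\alpha$-stable and, by~\eqref{eq: Leibniz}, it is annihilated by $\delta_1$ and $\delta_2$. Hence the product $*$ agrees with the usual one whenever one of the factors lies in $B[[t]]$. In particular, ${}^h a:=w_haw_h^{-1}$ defines an action of $G$ by automorphisms of both products. Also $\delta_2^2(V)=0$, since $u_2\in B$. So, in $A_F$, the elements of $W$ commute with those of $V$, and
\begin{equation}\label{eq: relation}
x_1*x_2-x_2*x_1=tu.
\end{equation}

To prove the theorem it is enough to find elements $\wt{v}\equiv v$ and $\wt{w}_h\equiv w_h$ modulo~$t$, with $\wt{v}$ linear in $v\in V$ and $\wt{w}_1=1$, such that
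\begin{equation}\label{eq: lifts}
\wt{v}*\wt{v'}=\wt{v'}*\wt{v},\qquad
\wt{w}_h*\wt{v}=\wt{{}^h v}*\wt{w}_h,\qquad
\wt{w}_h*\wt{w}_{h'}=f(h,h')\wt{w}_{hh'}.
\end{equation}
Indeed, these are the defining relations of $A$. They give an algebra map $A\to A_F$ that is the identity modulo $t$, and this map extends to an isomorphism $A[[t]]\to A_F$.

If $u=0$, the generators $v$ and $w_h$ themselves satisfy~\eqref{eq: lifts}. So, until the end of the proof, we assume that $u\ne0$ and that $R_g\in I_g$ for all $g$. Then $q=1$, by Theorem~\ref{main}(2). Consequently $\Upsilon$ is contained in the normal subgroup $N$ of the elements of $G$ that act trivially on $W$ and on $V/W$. For $g\in N$ put $y_i(g):=x_i-{}^g x_i\in W$. If $\lambda_i$ is the character of $G$ on $V/V_i$, then ${}^h x_i\in\lambda_i(h)x_i+W$, and so
\begin{equation}\label{eq: conjugation}
y_i(hgh^{-1})=\lambda_i(h)^{-1}\,{}^h y_i(g)\qquad\text{for $h\in G$ and $g\in N$.}
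\end{equation}
In particular $y_i$ takes a constant value $y_i(K)$ on each conjugacy class $K$ of $N$.

Let $Z\subseteq B$ be the center of $S(W)\#_f N=S(W)\ot(k\#_f N)$. It is $G$-stable. The part of a central element of $k\#_f N$ supported on a class $K$ is again central, and it is determined by any one of its coefficients. Therefore
$$
Z=\bigoplus_K S(W)e_K,
$$
where $K$ runs over certain finite conjugacy classes of $N$, and $e_K\in k\#_f N$ has support $K$ and is unique up to a scalar. We have ${}^h e_K\in k^{\times}e_{hKh^{-1}}$ and
$$
[W,Z]=0,\qquad[x_i,Qe_K]=y_i(K)Qe_K\quad\text{for $Q\in S(W)$.}
$$
Thus $[V,Z]\subseteq Z$.

\begin{lemma}\label{lemma: u}
We have $u=\sum_K R_Ke_K$, with $R_K\in y_1(K)S(W)+y_2(K)S(W)$.
\end{lemma}

\begin{proof}
If $h\in N$, then ${}^h x_i\in x_i+W$, so conjugation by $w_h$ fixes the left side of~\eqref{eq: relation}. Since $u\in S(W)\#_f N$, it follows that $u\in Z$. For $g\in K$, the coefficient $R_K\in S(W)$ is a scalar multiple of $R_g$, so it lies in $I_g=y_1(K)S(V)+y_2(K)S(V)$. Now apply the $S(W)$-algebra map $S(V)\to S(W)$ that sends $x_1$ and $x_2$ to $0$.
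\end{proof}

The group $G$ acts on the linear maps $\varphi\colon V\to Z$ by $(h\cdot\varphi)({}^h v):={}^h\bigl(\varphi(v)\bigr)$.

\begin{lemma}\label{lemma: phi}
There exist a linear map $\varphi\colon V\to Z$ and elements $c_h\in Z$, for $h\in G$, such that:
\begin{enumerate}
\item the elements $v+t\varphi(v)$ commute with each other in $A_F$,
\item $h\cdot\varphi-\varphi=[-,c_h]$ for all $h\in G$,
\item $c_1=0$ and $c_{hh'}=c_h+{}^h c_{h'}$ for all $h,h'\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We only consider maps $\varphi$ that vanish on $W$, and we write $\varphi(x_i)=\sum_KQ_{iK}e_K$. Since $Z$ is commutative, \eqref{eq: relation} shows that item~(1) is equivalent to $u+[x_1,\varphi(x_2)]-[x_2,\varphi(x_1)]=0$, that is, to
\begin{equation}\label{eq: K}
R_K=y_2(K)Q_{1K}-y_1(K)Q_{2K}\qquad\text{for all $K$.}
\end{equation}
We sort the classes $K$ into four types, and for the last three we impose a normalization:
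\begin{itemize}
\item[a)] $y_1(K)$ and $y_2(K)$ are linearly independent,
\item[b)] $y_1(K)\ne0$ and $y_2(K)\in ky_1(K)$, where we require $Q_{1K}=0$,
\item[c)] $y_1(K)=0$ and $y_2(K)\neq0$, where we require $Q_{2K}=0$,
\item[d)] $y_1(K)=y_2(K)=0$, where we require $Q_{1K}=Q_{2K}=0$.
\end{itemize}
Call $\varphi$ \emph{admissible} if it satisfies~\eqref{eq: K} and these requirements. By Lemma~\ref{lemma: u}, for $K$ of type b), c) or d) there is exactly one normalized solution $(Q_{1K},Q_{2K})$. For $K$ of type~a) there is a solution, which we can take to be zero if $R_K=0$. In this case $y_1(K)$ and $y_2(K)$ are coprime, so two solutions differ by $\bigl(y_1(K)Q,\,y_2(K)Q\bigr)$ for a unique $Q\in S(W)$. Hence admissible maps exist, and any two of them differ by $[-,c]$ for a unique $c$ in
$$
M:=\bigoplus_{K\text{ of type a)}}S(W)e_K.
$$

Fix an admissible $\varphi$. Then $h\cdot\varphi$ is admissible for each $h\in G$. Indeed, it satisfies item~(1) because $G$ acts by automorphisms of $A_F$. It is normalized because $(h\cdot\varphi)(x_i)=\lambda_i(h)^{-1}\,{}^h\bigl(\varphi(x_i)\bigr)$ and, by~\eqref{eq: conjugation}, the classes $K$ and $hKh^{-1}$ have the same type. So there is a unique $c_h\in M$ satisfying item~(2). Finally, $M$ is $G$-stable and
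$$
hh'\cdot\varphi-\varphi=h\cdot(h'\cdot\varphi-\varphi)+(h\cdot\varphi-\varphi)=[-,{}^h c_{h'}+c_h].
$$
Item~(3) follows by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
With $\varphi$ and $c_h$ as in Lemma~\ref{lemma: phi}, put
$$
\wt{v}:=v+t\varphi(v)\qquad\text{and}\qquad\wt{w}_h:=\exp(tc_h)w_h.
$$
(In positive characteristic we are working modulo $t^2$, and $\exp(tc_h)$ means $1+tc_h$.) The first relation in~\eqref{eq: lifts} is item~(1) of the lemma. Since $\wt{w}_h\in B[[t]]$, the other two can be checked with the usual product. The third one follows from item~(3) and the commutativity of $Z$. For the second, let $v'={}^h v$. By item~(2),
$$
w_h\wt{v}w_h^{-1}=v'+t(h\cdot\varphi)(v')=v'+t\varphi(v')+t[v',c_h].
$$
Conjugation by $\exp(tc_h)$ fixes $Z$ pointwise. Since $[c_h,v']\in Z$, it sends $v'$ to $v'+t[c_h,v']$. Therefore $\wt{w}_h\wt{v}\,\wt{w}_h^{-1}=v'+t\varphi(v')=\wt{v'}$.
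\end{proof}

Theorems~\ref{main} and~\ref{converse} together settle the question for the whole family.

\begin{corollary}
Under hypotheses {\rm(H1)--(H3)} the following conditions are equivalent:
\begin{enumerate}
\item $A_F$ is non trivial,
\item $\Phi$ is not a coboundary,
\item $R_g\notin I_g$ for some $g\in G$.
\end{enumerate}
If $q\ne1$, or if $x_1$ and $x_2$ are eigenvectors of every element of $\Upsilon$, then they are also equivalent to $u_1u_2\ne0$.
\end{corollary}

\end{document}
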